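\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\bf Proof: }}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{{\bf d}}
\newcommand{\ee}{{\bf e}}
\newcommand{\C}{{\bf C}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Small desingularizations of quiver moduli via block triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Reineke's theorem that a generic deformation of a stability induces a small desingularization of a quiver moduli space, provided that stable representations exist and the Euler form is symmetric on the kernel of the stability. The fibres are bounded by one count of block triangular matrices. No \'etale slices, local quivers or nullcones are used.
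\end{abstract}

\section{Introduction}\label{s1}

According to a remark of J.~Bernstein, intersection Betti numbers that can be computed by hand should come from a small resolution. Starting from this remark, Reineke showed in \cite[Theorem 4.3]{Re} that a generic deformation of the stability yields a small desingularization of a moduli space of semistable quiver representations, under a symmetry assumption on the Euler form. We give a simpler proof of this result, which is Theorem \ref{main} below.

The proof in \cite{Re} first identifies the fibres and then bounds them. Luna's slice theorem \cite{Lu}, in the form of \cite{ALB}, describes the fibres of the quotient map by nullcones of local quivers. An equivalence of categories (Ringel simplification) transports the deformed stability to the local quiver. The fibres of the desingularization thereby become moduli spaces of nilpotent representations, to which the nullcone estimate \cite[Theorem 5.1]{MeR} applies. Framed moduli spaces are treated along the same lines in \cite{MeR,MoR}, and nullcones for general reductive groups are estimated in \cite[Section 7.2]{BDIKP}. For symmetrically framed symmetric quivers, smallness of the affinization map is also obtained in \cite[Theorem 1.1]{COZZ}, as part of a comparison with deformed Nakajima varieties.

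We bound the fibres without identifying them. A representation with given Jordan--H\"older factors is block triangular, with these factors on the diagonal. A group of block triangular base changes acts on such matrices, and on the locus which is stable for the deformed stability, its stabilizers are the scalars. Subtracting the dimension of an orbit from that of the space of matrices gives the required bound.

This is the whole proof if smallness is defined by fibre dimensions alone, as in \cite{GM}. The definition in \cite{Re} also asks for \'etale local triviality over the strata, which rests there on the slice theorem. We prove this directly as well, by extending an equivariant map from a closed orbit.

The closest precedent for our count is Hoffmann's work \cite[Section 3]{Ho} on the Boden--Hu desingularization of moduli of parabolic bundles. He computes fibre dimensions from spaces of iterated extensions, in a setting where the stable factors are pairwise non-isomorphic. We keep the unipotent base changes in the group instead of constructing spaces of extension classes, so repeated factors need no separate treatment. For one-dimensional diagonal blocks, our count is essentially the one behind the nullcone estimate of \cite{MeR}. Our argument for local triviality is related to the fact that invariant vector fields span the tangent spaces of the Luna strata, which Schwarz \cite{Sch} derives from the slice theorem.

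Section \ref{s2} lists the standard facts that we use. In Section \ref{s3}, we recall the desingularization and prove its local triviality. Section \ref{s4} contains the dimension count and the main theorem. An example is worked out in Section \ref{s5}.

\section{Recollections on quiver moduli}\label{s2}

\subsection{Representations and stability}\label{s21}

We work over $\C$. Let $Q$ be a finite quiver, possibly with oriented cycles, with vertex set $Q_0$ and Euler form
$$\langle\dd,\ee\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha:i\to j}d_ie_j.$$
For a dimension vector $\dd\neq0$, the group $G_\dd=\prod_i{\rm GL}_{d_i}(\C)$ acts linearly on
$$R_\dd=\bigoplus_{\alpha:i\to j}{\rm Hom}(\C^{d_i},\C^{d_j})$$
by base change. Orbits are isomorphism classes of representations, and stabilizers are automorphism groups.

A stability is a linear form $\Theta:{\bf Z}Q_0\to{\bf Z}$. As in \cite{Re}, stabilities are normalized to vanish on the dimension vector under consideration. A representation $V\neq0$ with $\Theta({\bf dim}\,V)=0$ is $\Theta$-semistable if $\Theta({\bf dim}\,W)\leq0$ for all subrepresentations $0\neq W\subsetneq V$, and $\Theta$-stable if these inequalities are strict. This defines open subsets $R_\dd^{\Theta\text{-st}}\subset R_\dd^{\Theta\text{-sst}}\subset R_\dd$.

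\subsection{Moduli spaces}\label{s22}

We use the following basic results of King \cite{Ki}; see also \cite{ReM}.
\begin{itemize}
\item[(K1)] A semistable representation has a filtration whose subquotients are stable with $\Theta=0$. These Jordan--H\"older factors are unique up to order and isomorphism. A stable representation has only scalar endomorphisms, and there is no non-zero map between non-isomorphic stable representations.
\item[(K2)] There is a good quotient $\pi:R_\dd^{\Theta\text{-sst}}\to M_\dd^{\Theta\text{-sst}}(Q)$, whose target is projective over ${\rm Spec}\,\C[R_\dd]^{G_\dd}$. Two points have the same image if and only if they have the same Jordan--H\"older factors. The direct sum of these factors gives the unique closed orbit in the fibre.
\item[(K3)] $R_\dd^{\Theta\text{-st}}$ is the preimage of an open subset $M_\dd^{\Theta\text{-st}}(Q)$. If non-empty, this subset is smooth of dimension $1-\langle\dd,\dd\rangle$.
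\end{itemize}

\subsection{Two general facts}\label{s23}

\begin{itemize}
\item[(G1)] A good quotient by a complex reductive group is an affine surjective morphism and a categorical quotient. It maps closed invariant subsets to closed subsets, and it remains a good quotient after any base change \cite[Chapter 1, \S2]{MFK}.
\item[(G2)] Let $u:P\to P'$ be a morphism of proper schemes over a noetherian scheme $T$, with $P$ flat over $T$. If $u$ is an isomorphism on the fibres over a point of $T$, then it is an isomorphism over a neighbourhood of that point \cite[4.6.7]{EGA}.
\end{itemize}
Fact (G2) is a form of Nakayama's lemma. After shrinking $T$, the map $u$ is quasi-finite, hence finite. The cokernel of $\mathcal O_{P'}\to u_*\mathcal O_P$ vanishes along the fibre, and then by flatness so does the kernel. It remains to remove from $T$ the closed images of their supports.

\section{The desingularization}\label{s3}

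\subsection{Construction}\label{s31}

We recall the construction of \cite[Section 3]{Re}.

\begin{definition}
Let $\Theta(\dd)=\Theta'(\dd)=0$. Then $\Theta'$ is a generic deformation of $\Theta$ with respect to $\dd$ if every dimension vector $0\neq\ee\lneqq\dd$ satisfies
$$\Theta(\ee)<0\Rightarrow\Theta'(\ee)<0,\qquad\Theta'(\ee)\neq0,\qquad\Theta'(\ee)\leq0\Rightarrow\Theta(\ee)\leq0.$$
\end{definition}

From now on we fix such $\Theta$ and $\Theta'$, and assume $M_\dd^{\Theta\text{-st}}(Q)\neq\emptyset$. We write $G=G_\dd$, $R=R_\dd$, $R'=R_\dd^{\Theta'\text{-sst}}$ and
$$X=M_\dd^{\Theta\text{-sst}}(Q),\qquad X^{\rm st}=M_\dd^{\Theta\text{-st}}(Q),\qquad Y=M_\dd^{\Theta'\text{-sst}}(Q),$$
with quotient maps $\pi:R_\dd^{\Theta\text{-sst}}\to X$ and $\pi':R'\to Y$. The three conditions of the definition give, in turn,
$$R_\dd^{\Theta\text{-st}}\subset R_\dd^{\Theta'\text{-st}}=R'\subset R_\dd^{\Theta\text{-sst}}.$$
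Hence there is a morphism $p:Y\to X$ with $p\circ\pi'=\pi|_{R'}$. Both varieties are irreducible, being images of non-empty open subsets of $R$. The map $p$ is proper by (K2), and $Y$ is smooth by (K3). Both $p^{-1}(X^{\rm st})$ and $X^{\rm st}$ are good quotients of $R_\dd^{\Theta\text{-st}}$, so $p$ is an isomorphism over $X^{\rm st}$. Thus $p$ is a desingularization.

Every $x\in X$ is the image of a block diagonal point $U_1\oplus\ldots\oplus U_n$ with $U_k\in R_{\dd^k}^{\Theta\text{-st}}$ and $\Theta(\dd^k)=0$. Summands are listed with repetitions, and we choose isomorphic summands to be equal. The {\it type} $\xi$ of such a point is the sequence $(\dd^1,\ldots,\dd^n)$ together with the relation ``$U_k=U_l$'' on the indices. There are finitely many types, and $n=1$ exactly when $x\in X^{\rm st}$.

Let $T_\xi$ be the set of all these block diagonal points of type $\xi$. It is open in a linear subspace of $R$, and the sets $\pi(T_\xi)$ cover $X$. By (K1), all points of $T_\xi$ have the same stabilizer. It consists of the invertible block matrices whose $(k,l)$-block is a scalar if $U_k=U_l$, and zero otherwise.

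\subsection{Local triviality}\label{s32}

This subsection is needed only for the local triviality clause in the definition of smallness. Fibres are taken scheme-theoretically.

\begin{lemma}\label{trivial}
Let $T\subset T_\xi$ be a locally closed subvariety, mapping to $X$ by $\pi$. Then $T\times_XY\to T$ is Zariski locally trivial.
\end{lemma}

\begin{proof}
Fix $U\in T$, and put $x=\pi(U)$, $F=\pi^{-1}(x)$ and $E=p^{-1}(x)$. We may assume that $T$ is affine. Let $G$ act on $T\times F$ through the second factor.

The stabilizer of $U$ fixes $T$ pointwise, so $(t,gU)\mapsto gt$ is a well-defined equivariant morphism $T\times GU\to R$. The orbit $GU$ is closed in the affine scheme $F$ and $G$ is reductive, so the restriction map
$$(\C[T\times F]\otimes R)^G\to(\C[T\times GU]\otimes R)^G$$
is surjective. Our morphism therefore extends to an equivariant morphism $\psi:T\times F\to R$. Define
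$$\Phi:T\times F\to R,\qquad\Phi(t,V)=V+\psi(t,V)-\psi(U,V).$$
Then $\Phi$ is equivariant, $\Phi(U,-)$ is the inclusion of $F$, and $\Phi(t,U)=t$.

For fixed $t$, the set of $V\in F$ for which $\Phi(t,V)$ is $\Theta$-semistable is open, invariant, and contains the unique closed orbit. Hence it is all of $F$. The invariant morphism $\pi\circ\Phi$ factors through the quotient $T\times F\to T$ by (G1), and evaluating at $V=U$ gives
\begin{equation}\label{over}
\pi\circ\Phi=\pi\circ{\rm pr}_T.
\end{equation}

Put $F'=F\cap R'=\pi'^{-1}(E)$, so that $T\times F'\to T\times E$ is a good quotient. The points of $T\times F'$ which $\Phi$ does not map into $R'$ form a closed invariant subset. Its image in $T\times E$ is closed. Since $E$ is proper, its image in $T$ is closed too, and this image does not contain $U$. We remove it from $T$.

Now $\pi'\circ\Phi$ is defined on $T\times F'$ and descends to $T\times E$. By (\ref{over}), it yields a morphism of proper $T$-schemes
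$$T\times E\to T\times_XY$$
which is the identity of $E$ over $U$. Its source is flat over $T$, so by (G2) it is an isomorphism over a neighbourhood of $U$.
\end{proof}

\begin{corollary}\label{strata}
$X\setminus X^{\rm st}$ is a finite disjoint union of irreducible locally closed subvarieties $S$, each contained in some $\pi(T_\xi)$, over which $p$ is \'etale locally trivial.
\end{corollary}

\begin{proof}
By noetherian induction, it suffices to find such an $S$ which is non-empty and open in a given non-empty closed subset of $X\setminus X^{\rm st}$. Let $Z$ be an irreducible open subset of the latter. For some $\xi$, the map $T_\xi\cap\pi^{-1}(Z)\to Z$ is dominant. The closure of a closed point of its generic fibre is an irreducible subvariety $T$ which is dominant and generically finite over $Z$. As the characteristic is zero, we can shrink $T$ to make it \'etale over $Z$. By Lemma \ref{trivial}, we can shrink it further to make $T\times_XY\to T$ trivial. Take $S=\pi(T)$.
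\end{proof}

\section{Proof of smallness}\label{s4}

\subsection{A dimension estimate for the fibres}\label{s41}

\begin{proposition}\label{count}
Let $x=\pi(U_1\oplus\ldots\oplus U_n)$, where the $U_k$ are $\Theta$-stable of dimension vectors $\dd^k\in{\rm Ker}(\Theta)$, not necessarily distinct. Then, for a suitable numbering of the summands,
$$\dim p^{-1}(x)\leq1-n-\sum_{k<l}\langle\dd^l,\dd^k\rangle.$$
\end{proposition}

\begin{proof}
Given a numbering, write $\C^{d_i}=\bigoplus_k\C^{d^k_i}$ for each vertex $i$. Let $A\subset R$ be the affine space of block upper triangular representations with diagonal blocks $U_1,\ldots,U_n$. By (K1) and (K2), every representation in $\pi^{-1}(x)$ is isomorphic to a point of $A$ for some numbering. So the finitely many sets $\pi'(A\cap R')$ cover $p^{-1}(x)$, and we choose the numbering for which this set has the largest dimension.

Let $B\subset G$ be the group of block upper triangular elements whose $k$-th diagonal block is a scalar $\lambda_k\in\C^*$, the same at all vertices. It preserves $A$, and
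$$\dim A=\sum_{k<l}\,\sum_{\alpha:i\to j}d^l_id^k_j,\qquad\dim B=n+\sum_{k<l}\,\sum_{i\in Q_0}d^l_id^k_i.$$
A point of $A\cap R'$ is $\Theta'$-stable, so its stabilizer consists of the scalars, and its $B$-orbit has dimension $\dim B-1$. Since $\pi'$ is constant on these orbits,
$$\dim\pi'(A\cap R')\leq\dim A-(\dim B-1)=1-n-\sum_{k<l}\langle\dd^l,\dd^k\rangle.$$
\end{proof}

\subsection{The main theorem}\label{s42}

Following \cite{Re}, we call $p$ {\it small} if $X$ has a finite partition into locally closed strata $S$ such that $p$ is \'etale locally trivial over each $S$, and $2\dim p^{-1}(x)\leq\codim_XS$ for all $x\in S$, with strict inequality unless $S$ is the dense stratum.

\begin{theorem}[Reineke]\label{main}
Let $Q$ be a quiver, $\dd$ a dimension vector and $\Theta$ a stability with $\Theta(\dd)=0$. Suppose that
\begin{enumerate}
\item there is a $\Theta$-stable representation of dimension vector $\dd$,
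\item $\Theta'$ is a generic deformation of $\Theta$ with respect to $\dd$,
\item the Euler form is symmetric on ${\rm Ker}(\Theta)$.
\end{enumerate}
Then $p:M_\dd^{\Theta'\text{\rm-sst}}(Q)\to M_\dd^{\Theta\text{\rm-sst}}(Q)$ is a small desingularization.
\end{theorem}

\begin{proof}
We take as strata the dense open set $X^{\rm st}$, over which $p$ is an isomorphism, and the sets $S\subset\pi(T_\xi)$ of Corollary \ref{strata}. For such an $S$, the type $\xi$ involves $n\geq2$ dimension vectors $\dd^1,\ldots,\dd^n\in{\rm Ker}(\Theta)$. By symmetry, the number
$$N=-\sum_{k<l}\langle\dd^l,\dd^k\rangle=-\frac12\sum_{k\neq l}\langle\dd^l,\dd^k\rangle$$
does not depend on their order. Proposition \ref{count} thus gives
$$\dim p^{-1}(x)\leq N-(n-1)\qquad\text{for all }x\in\pi(T_\xi).$$
The set $\pi(T_\xi)$ lies in the image of the morphism $\prod_kM_{\dd^k}^{\Theta\text{-st}}(Q)\to X$ induced by direct sum. By (K3), therefore,
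$$\codim_XS\geq\codim_X\pi(T_\xi)\geq1-\langle\dd,\dd\rangle-\sum_k\bigl(1-\langle\dd^k,\dd^k\rangle\bigr)=2N-(n-1).$$
For $x\in S$, we conclude that
\begin{equation}\label{defect}
2\dim p^{-1}(x)\leq\codim_XS-(n-1)<\codim_XS.
\end{equation}
\end{proof}

\subsection{Consequences and remarks}\label{s43}

By \cite[Section 6.2]{GM}, the theorem gives ${\rm IH}^*_c(X,{\bf Q})\simeq H^*_c(Y,{\bf Q})$. The formula for intersection Betti numbers in \cite[Section 4.3]{Re} is derived from this isomorphism.

The sets $\pi(T_\xi)$ are the Luna strata, and our strata refine them. The proof shows that (\ref{defect}) holds for the non-dense Luna strata themselves, without any use of Section \ref{s32}. In particular, Proposition \ref{count} and the computation above already show that, for every $r>0$, the locus where $\dim p^{-1}(x)\geq r$ has codimension greater than $2r$. This is smallness in the sense of \cite{GM}.

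Our argument does not recover the description of the fibres by local quivers \cite[Theorem 3.5]{Re}, which is of interest in its own right.

\section{An example}\label{s5}

We illustrate the count on an example from \cite[Section 6.6]{Re}. Let $Q$ have two vertices $i$ and $j$, with $a\geq1$ arrows $i\to j$ and $b\geq1$ arrows $j\to i$. Take $\dd=i+j$, $\Theta=0$ and $\Theta'(\ee)=e_i-e_j$. Then $X$ is the cone of $a\times b$ matrices of rank at most one, of dimension $a+b-1$. Its vertex $x$ corresponds to the sum of the two one-dimensional simple representations.

In the proof of Proposition \ref{count}, the space $A$ meets $R'$ only for the numbering $\dd^1=j$, $\dd^2=i$. Then $A=\C^a$, $A\cap R'=\C^a\setminus\{0\}$ and $B=(\C^*)^2$, and the fibre $p^{-1}(x)={\bf P}^{a-1}$ attains the bound. For $a=b$, the first inequality in (\ref{defect}) is an equality. For $a>b$, we have $2(a-1)\geq a+b-1$, so $p$ is not small, and the symmetry assumption cannot be dropped.

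\end{document}
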